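\documentclass[reqno, 11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\wh}{\widehat}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\twr}{twr}

\title[A short proof of induced arithmetic removal]{Induced arithmetic removal: \\ a short proof for complexity 1 patterns}
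\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the induced arithmetic removal lemma of Fox, Tidor, and Zhao for colored patterns of complexity 1 over $\mathbb F_q$. We pass to a weak limit on $\mathbb F_q^{\mathbb N}$ and pull its density points back along a random linear map. The proof uses no Ramsey theory, no strong regularity lemma, and no separate recoloring near the origin, and it applies equally to infinite families of patterns.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A removal lemma asserts that an object with few copies of a pattern is close to an object with none. The prototype is the \emph{triangle removal lemma} of Ruzsa and Szemer\'edi \cite{RS78}; see \cite{CF13} for a survey. Alon, Fischer, Krivelevich, and Szegedy \cite{AFKS00} proved a version for induced subgraphs, and Green \cite{G05} proved one for a linear equation in a finite abelian group. Such results yield property testers, which sample a bounded number of configurations and reject on seeing the pattern.

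An \emph{induced arithmetic removal lemma} concerns solutions of a linear system whose entries have prescribed colors. It is harder than its uncolored counterpart because changing a color can create new solutions. Bhattacharyya, Grigorescu, and Shapira \cite{BGS15} treated complexity 1 patterns over $\F_2$, and Bhattacharyya, Fischer, Hatami, Hatami, and Lovett \cite{BFHHL13} treated affine-invariant patterns of bounded complexity. Fox, Tidor, and Zhao \cite{FTZ22} settled the complexity 1 case over every finite field. They combine a strong arithmetic regularity lemma with a patching argument based on the Graham--Rothschild theorem \cite{GR71}. Tidor and Zhao \cite{TZ22} later removed generic instances of patterns of any complexity over prime fields, and Gladkova \cite{Gl24} showed that the origin need not be excluded for partition-regular patterns of complexity 1. Both of these works also combine strong regularity with Ramsey theory.

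Here we prove the theorem of Fox, Tidor, and Zhao without either tool. We need only Parseval's identity, weak compactness in $L^2$, and the martingale convergence theorem.

Section~\ref{sec:strategy} explains the idea and its relation to earlier work. Section~\ref{sec:main} deduces the theorem from two propositions, whose proofs occupy Sections~\ref{sec:limit} and~\ref{sec:density}. Section~\ref{sec:extensions}, which is not needed for the theorem, covers infinite families and tower-type bounds.

\subsection{Colored patterns}
We use the definitions of \cite{FTZ22}. Throughout, $q$ is a fixed prime power and $V$ denotes a finite dimensional vector space over $\F_q$.

\begin{defn}
An \emph{$r$-colored pattern} is a pair $H=(A,\psi)$, where $A$ is a matrix over $\F_q$ with $k$ columns and $\psi\colon[k]\to[r]$. An \emph{$H$-instance} in a coloring $\phi\colon V\to[r]$ is a solution $\bm x\in V^k$ of $A\bm x=\bm 0$ with $\phi(x_i)=\psi(i)$ for every $i$. The \emph{$H$-density} in $\phi$ is the proportion of solutions that are $H$-instances. A coloring of $V\setminus\{0\}$ is \emph{$\cH$-free} if no $H\in\cH$ has an instance in $(V\setminus\{0\})^k$.
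\end{defn}

The origin has to be excluded. For example, the zero solution of $x+y+z=0$ is monochromatic under every coloring, although over $\F_5$ there are colorings with no other monochromatic solution \cite[Non-example 1.3]{FTZ22}.

\subsection{Complexity 1}
For functions $f_1,\dots,f_k$ on $V$, put
\[
\Lambda_A(f_1,\dots,f_k):=\E_{\bm x\in V^k:\,A\bm x=\bm 0}\,[f_1(x_1)\cdots f_k(x_k)].
\]
Fix a nontrivial additive character $\chi$ of $\F_q$. The characters of $V$ are the functions $\chi\circ\lambda$, where $\lambda$ ranges over the space $V^*$ of linear functionals, and we write $\wh f(\lambda):=\E_{x\in V}f(x)\overline{\chi(\lambda(x))}$.

\begin{defn}
\label{def:complexity}
The matrix $A$, and any pattern $(A,\psi)$, has \emph{complexity 1} if for each $\beta>0$ there is $\eta>0$ such that, for all $V$ and all $f_1,\dots,f_k\colon V\to[-1,1]$,
\[
\min_i\norm{\wh{f_i}}_\infty\le\eta\quad\Longrightarrow\quad\abs{\Lambda_A(f_1,\dots,f_k)}\le\beta.
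\]
\end{defn}

This is true complexity in the sense of Gowers and Wolf \cite{GW10}. Any single equation with at least three nonzero coefficients is an example. We can now state the result.

\begin{thm}[Induced arithmetic removal \cite{FTZ22}]
\label{thm:main}
Let $\cH$ be a finite set of $r$-colored complexity 1 patterns over $\F_q$, and let $\epsilon>0$. There is $\delta=\delta(\epsilon,\cH)>0$ with the following property. Whenever $\phi\colon V\to[r]$ has $H$-density at most $\delta$ for all $H\in\cH$, some $\cH$-free coloring $\phi'\colon V\setminus\{0\}\to[r]$ disagrees with $\phi$ at no more than $\epsilon\abs V$ points.
\end{thm}

\begin{rem}
Patterns with at most $k$ columns have only finitely many possible solution spaces, so $\delta$ may be taken to depend only on $\epsilon,q,r,k$. Our proof is by compactness and does not itself bound $\delta$. Section~\ref{ssec:bounds} recovers the tower-type dependence on $\epsilon$ obtained in \cite{FTZ22}, though with an ineffective constant depending on $\cH$.
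\end{rem}

\section{Proof strategy}
\label{sec:strategy}

The proof in \cite{FTZ22} partitions $V$ into cosets of a subspace $Y$ and represents each coset by a smaller coset inside it. Colors that are rare on the representative are then removed from the whole coset. The representatives should be regular, meaning Fourier uniform, and they should be chosen linearly, so that solutions are represented by solutions. These demands conflict at the origin. Linearity forces the representative of $Y$ to be a subspace, and Green and Sanders \cite{GS15} showed that there may be no regular subspace. For this reason $Y$ is recolored separately by Ramsey theory, and a further argument handles the instances that lie partly in $Y$.

We instead choose a representative for each \emph{point} of $V$, in a larger space.

\smallskip
\noindent\textbf{Strategy for induced arithmetic removal:}
\begin{enumerate}
\item \textbf{Take a limit.} In suitable coordinates, the color classes of a sequence of counterexamples converge weakly to functions $F_1,\dots,F_r$ on $\F_q^\N$, in which every pattern of $\cH$ has density zero.
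\item \textbf{Keep the density points.} Allow color $c$ at the density points of $\{F_c>0\}$. Almost every point has an allowed color, and the allowed colors form no instance at all.
\item \textbf{Lift at random.} Append to each $x\in V$ an infinite tail that is a random linear function of $x$. Give $x$ a color allowed at the resulting point, keeping its old color if possible.
\end{enumerate}

The points without an allowed color form a null set, so all nonzero vectors avoid them simultaneously, however large $V$ is. The only vector whose lift is not random is $0$, which need not be colored. Thus nothing is left to patch.

Most of the ingredients have precedents. Step (1) is a finite field case of Szegedy's limit theory for functions on groups \cite{Sz18}, which includes the sorting of Fourier coefficients and the continuity of complexity 1 densities; see also Hatami, Hatami, and Hirst \cite{HHH14}. We prove what we need directly. Step (2) is the device by which Elek and Szegedy \cite{ES12} proved hypergraph removal, and Petrov \cite{P13} used it for induced statements. Lov\'asz and Szegedy \cite{LS10} return from a graph limit to a finite graph by sampling one point for each vertex, and they control edit distance by weak convergence, as we do. Random linear choices of coset representatives appear in \cite{FTZ22}. Our contribution is to make such a choice point by point in the limit space, where it removes the obstruction at the origin.

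\section{Proof of main theorem}
\label{sec:main}

Let $G=\F_q^\N$, with the product $\mu$ of the uniform measures. Let $G_m$ be the subspace of sequences whose first $m$ coordinates vanish. For a bounded measurable function $f$ on $G$, write
\[
f^{(m)}(z):=\E_{h\in G_m}f(z+h)
\]
for its average over all later coordinates. The martingale convergence theorem \cite[Theorem 14.2]{W91} says that $f^{(m)}\to f$ almost everywhere and in $L^1$. We regard a function on $\F_q^d$ as a function on $G$ that depends only on the first $d$ coordinates.

Let $A$ have complexity 1 and put $s=k-\rank A$. A basis of $\ker A$ gives linear forms $L_1,\dots,L_k$ such that, for any $\F_q$-vector space $W$, the map $\bm y\mapsto(L_1(\bm y),\dots,L_k(\bm y))$ is a bijection from $W^s$ to the solutions in $W^k$. No $L_i$ is zero, since otherwise $f_i=1_{\{0\}}$ and $f_j=1$ for $j\ne i$ would violate Definition~\ref{def:complexity} for large $V$. Hence $L_i(\bm y)$ is uniform in $G$ when $\bm y$ is uniform in $G^s$, and likewise for $G_m$. We extend $\Lambda_A$ to functions on $G$ by
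\[
\Lambda_A(f_1,\dots,f_k):=\E_{\bm y\in G^s}\prod_{i=1}^k f_i(L_i(\bm y)).
\]
For $H=(A,\psi)$ and a tuple $F=(F_1,\dots,F_r)$, we abbreviate $\Lambda_H(F):=\Lambda_A(F_{\psi(1)},\dots,F_{\psi(k)})$.

The first two steps of the strategy are the following propositions.

\begin{prop}[Limit coloring]
\label{prop:limit}
Let $\phi_n\colon V_n\to[r]$ be a sequence of colorings, and let $f_{n,c}$ be the indicator of $\phi_n^{-1}(c)$. After choosing coordinates on each $V_n$ and passing to a subsequence, there are measurable $F_1,\dots,F_r\colon G\to[0,1]$ with sum $1$ such that
\begin{enumerate}
\item $f_{n,c}\to F_c$ weakly in $L^2(G)$ for each $c$;
\item for every complexity 1 pattern $H$, the $H$-density in $\phi_n$ tends to $\Lambda_H(F)$.
\end{enumerate}
\end{prop}

\begin{prop}[Density points]
\label{prop:density}
Given measurable $F_1,\dots,F_r\colon G\to[0,1]$, there are measurable sets $S_1,\dots,S_r\subseteq G$ such that
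\begin{enumerate}
\item $S_c$ differs from $\{F_c>0\}$ by a null set;
\item if $H=(A,\psi)$ has complexity 1 and $\Lambda_H(F)=0$, then $A\bm z=\bm 0$ has no solution in $S_{\psi(1)}\times\dots\times S_{\psi(k)}$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that the theorem fails for some $\epsilon$. Then for each $n$ there is a coloring $\phi_n\colon V_n\to[r]$ with $H$-density at most $1/n$ for all $H\in\cH$ that cannot be made $\cH$-free by $\epsilon\abs{V_n}$ or fewer changes. Proposition~\ref{prop:limit} gives a limit $F$ with $\Lambda_H(F)=0$ for all $H\in\cH$. Take the sets $S_c$ from Proposition~\ref{prop:density}. Since $\sum_cF_c=1$, they cover almost all of $G$.

Fix $n$, so that $V_n=\F_q^d$ for some $d$. Let $R\colon V_n\to G$ be the linear map that sends the basis vectors to independent uniform elements of $G$. Define a linear map $T\colon V_n\to G$ by concatenation:
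\[
T(x):=(x,R(x)).
\]
If $x\ne0$, then $R(x)$ is uniform in $G$, so $T(x)$ is uniform among the sequences that begin with $x$. These form a set of positive measure. As $V_n$ is finite, almost surely $T(x)\in\bigcup_cS_c$ for every $x\neq 0$. For $x\ne0$, set $\phi'(x)=\phi_n(x)$ if $T(x)\in S_{\phi_n(x)}$, and otherwise let $\phi'(x)$ be the least $c$ with $T(x)\in S_c$.

The coloring $\phi'$ is $\cH$-free. Indeed, $T$ is linear and $T(x)\in S_{\phi'(x)}$ for all $x\neq0$, so $T$ would map an instance of $(A,\psi)\in\cH$ to a solution in $S_{\psi(1)}\times\dots\times S_{\psi(k)}$.

The expected proportion of $V_n$ that changes color is
\[
\frac1{\abs{V_n}}\sum_{x\ne0}\PP\bigl(T(x)\notin S_{\phi_n(x)}\bigr)\le\sum_{c=1}^r\int_{G\setminus S_c}f_{n,c}\,d\mu.
\]
By weak convergence, the right side tends to $\sum_c\int_{G\setminus S_c}F_c\,d\mu=0$. So for large $n$ some choice of $R$ makes $\phi_n$ free of $\cH$ with at most $\epsilon\abs{V_n}$ changes, a contradiction.
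\end{proof}

\section{Proof of Proposition~\ref{prop:limit}: the limit coloring}
\label{sec:limit}

We choose coordinates so that the largest Fourier coefficients come first.

\begin{lemma}
\label{lem:coordinates}
Let $f_1,\dots,f_r$ be the indicators of the color classes of a coloring of $V$. There are coordinates $V=\F_q^d$ in which, for all $c$ and all $m\ge1$, every Fourier coefficient of $f_c-f_c^{(m)}$ has modulus at most $m^{-1/2}$.
\end{lemma}

\begin{proof}
List $V^*$ as $\lambda_1,\lambda_2,\dots$ in nonincreasing order of the weight $\sum_c\abs{\wh{f_c}(\lambda)}^2$. By Parseval's identity the weights sum to $1$, so $\abs{\wh{f_c}(\lambda_j)}\le j^{-1/2}$. Delete each functional that lies in the span of its predecessors. What remains is a basis of $V^*$, which we use, in this order, as coordinates.

For $m\ge d$ we have $f_c^{(m)}=f_c$. For $m<d$, subtracting $f_c^{(m)}$ erases the coefficients of $f_c$ on the span of the first $m$ coordinates and leaves the others unchanged. That span contains $\lambda_1,\dots,\lambda_m$.
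\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Give each $V_n$ the coordinates of Lemma~\ref{lem:coordinates}. Bounded sequences in $L^2(G)$ have weakly convergent subsequences, so we may assume that $f_{n,c}\to F_c$ weakly for each $c$. Integrating over arbitrary measurable sets shows that $F_c\ge0$ and $\sum_cF_c=1$ almost everywhere. We alter the $F_c$ on a null set so that this holds everywhere.

Fix a complexity 1 pattern $H=(A,\psi)$ and write $f_n=(f_{n,1},\dots,f_{n,r})$, so that the $H$-density in $\phi_n$ is $\Lambda_H(f_n)$. Consider the three differences in
\[
\Lambda_H(f_n)-\Lambda_H(F)=\bigl[\Lambda_H(f_n)-\Lambda_H(f_n^{(m)})\bigr]+\bigl[\Lambda_H(f_n^{(m)})-\Lambda_H(F^{(m)})\bigr]+\bigl[\Lambda_H(F^{(m)})-\Lambda_H(F)\bigr].
\]
The first telescopes into $k$ values of $\Lambda_A$ at functions $V_n\to[-1,1]$, each with one argument of the form $f_{n,c}-f_{n,c}^{(m)}$. By Lemma~\ref{lem:coordinates} and Definition~\ref{def:complexity}, it tends to $0$ as $m\to\infty$, uniformly in $n$. The second tends to $0$ as $n\to\infty$ for fixed $m$, since weak convergence implies convergence of the averages over each of the $q^m$ cosets of $G_m$. The third has modulus at most $\sum_i\norm{F_{\psi(i)}^{(m)}-F_{\psi(i)}}_{L^1}$, because each $L_i(\bm y)$ is uniform, so it tends to $0$ as $m\to\infty$. Letting first $n$ and then $m$ tend to infinity proves (2).
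\end{proof}

\section{Proof of Proposition~\ref{prop:density}: density points}
\label{sec:density}

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Let $P_c=\{F_c>0\}$ and
\[
S_c:=\bigl\{z\in G: 1_{P_c}^{(m)}(z)\to1\text{ as }m\to\infty\bigr\}.
\]
Martingale convergence gives (1). For (2), suppose that $\bm y\in G^s$ satisfies $L_i(\bm y)\in S_{\psi(i)}$ for all $i$. Choose $m$ so large that, for each $i$, the set $P_{\psi(i)}$ fills more than a $(1-1/k)$-fraction of $L_i(\bm y)+G_m$. If $\bm h$ is uniform in $G_m^s$, then $L_i(\bm y+\bm h)$ is uniform in this coset. By the union bound, $\prod_iF_{\psi(i)}(L_i(\bm y+\bm h))>0$ with positive probability. Since $\bm y+G_m^s$ has positive measure in $G^s$, we get $\Lambda_H(F)>0$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Extensions}
\label{sec:extensions}

\subsection{Infinite removal}
In \cite[Section 6]{FTZ22}, infinite families require a stronger regularity statement and an additional compactness argument. Here they require no new idea.

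\begin{thm}[\cite{FTZ22}]
Let $\cH$ be any set of $r$-colored complexity 1 patterns over $\F_q$, and let $\epsilon>0$. There are $k_0$ and $\delta>0$ such that the conclusion of Theorem~\ref{thm:main} holds whenever $\phi$ has $H$-density at most $\delta$ for those $H\in\cH$ with at most $k_0$ columns.
\end{thm}

\begin{proof}
Otherwise, take a counterexample $\phi_n$ for $k_0=n$ and $\delta=1/n$. Every $H\in\cH$ has density tending to $0$ in $\phi_n$. The limit $F$ and the sets $S_c$ serve all complexity 1 patterns at once, so the proof of Theorem~\ref{thm:main} applies unchanged.
\end{proof}

\subsection{Tower-type bounds}
\label{ssec:bounds}
To control the dependence on $\epsilon$, we return to the regularize, clean, and patch scheme of \cite{FTZ22}. The case $\epsilon=1$ of Theorem~\ref{thm:main} takes the place of Ramsey theory. Put $\twr(0,x)=x$ and $\twr(h+1,x)=2^{\twr(h,x)}$.

\begin{thm}
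\label{thm:bounds}
Let $\cH$ be as in Theorem~\ref{thm:main}, with at most $k$ columns in each pattern. There is $C=C(\cH)$ such that the following holds for $0<\epsilon\le1/2$. If $\eta\le1/2$ satisfies Definition~\ref{def:complexity} with $\beta=\epsilon^k/C$ for every pattern in $\cH$, then one may take $1/\delta=\twr(\lceil C\epsilon^{-2}\rceil,1/\eta)$.
\end{thm}

Fix $\phi\colon V\to[r]$, with color class indicators $f_c$. For a coset $D=a+X$ of a subspace $X$, let $\rho(D)\in[0,1]^r$ be the vector of color densities on $D$. Call $D$ \emph{$\eta$-regular} if, for each $c$, all Fourier coefficients of $y\mapsto f_c(a+y)-\rho_c(D)$ on $X$ have modulus at most $\eta$. The next lemma is a form of \cite[Proposition 3.2]{FTZ22}. Its proof refines only the cosets in use, an idea taken from \cite[Section 5.2]{FTZ22} and \cite{CF12}.

\begin{lemma}[Regular model]
\label{lem:model}
For $0<\epsilon,\eta\le1/2$ there are subspaces $X\le Y\le V$ and a linear map $T\colon V/Y\to V/X$, with $T(u)\subseteq u$ for every coset $u$, such that
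\begin{enumerate}
\item $\abs{Y\setminus\{0\}}\le\epsilon\abs V$ and $\codim X\le M:=\twr(O_{q,r}(\epsilon^{-2}),1/\eta)$;
\item $T(u)$ is $\eta$-regular for all $u\ne0$;
\item $\abs{V/Y}^{-1}\sum_{u\ne0}\norm{\rho(T(u))-\rho(u)}_2^2\le\epsilon^2/r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $Y$, put $w=\abs{V/Y}$ and $t=\lceil4w/\eta^2\rceil$. Start with $X=Y$ and $T$ the identity, and repeat the following step until (2) holds or $t$ steps have been made. By some fixed rule, pick an irregular $T(u)$ with $u\ne0$ and a functional $\lambda\in X^*\setminus\{0\}$ witnessing its irregularity. Replace $X$ by $\ker\lambda$, and replace $T$ by one of its $w$ linear lifts to $V/\ker\lambda$, chosen uniformly.

For every $u\ne0$, the new $T(u)$ is a uniformly random subcoset of the old one, so $\norm{\rho(T(u))}_2^2$ does not decrease in conditional expectation. For the chosen $u$ it increases in conditional expectation by the variance of the new $\rho(T(u))$, which exceeds $\eta^2$ by Cauchy--Schwarz. As $\sum_{u\ne0}\norm{\rho(T(u))}_2^2\le w$, the expected number of steps is at most $w/\eta^2$. So (2) holds at the end with probability at least $3/4$.

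Let $Y^+$ be the intersection of all subspaces $X$ that this process can reach. Steps are taken from at most $tw^t$ histories, so $\codim Y^+\le\codim Y+tw^t$. For $u\ne0$, the final $T(u)$ is a union of cosets of $Y^+$, and a uniform point of this random set is uniform in $u$. By convexity, the left side of (3) therefore has expectation at most
\[
\E_{x\in V}\norm{\rho(x+Y^+)-\rho(x+Y)}_2^2=\cE(Y^+)-\cE(Y),\quad\text{where }\cE(Z):=\E_{x\in V}\norm{\rho(x+Z)}_2^2\in[0,1].
\]

Now begin with any $Y$ of codimension $\min(\dim V,\lceil\log_q(1/\epsilon)\rceil)$, and replace $Y$ by $Y^+$ until $\cE(Y^+)-\cE(Y)\le\epsilon^2/(2r)$. This takes at most $2r/\epsilon^2$ replacements. Each passage from $Y$ to $Y^+$ raises $\max(\codim Y,1/\eta)$ by $O_q(1)$ exponentials, which gives (1). By Markov's inequality, (3) holds with probability at least $1/2$, so some run satisfies both (2) and (3).
\end{proof}

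\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
For $H=(A,\psi)$ and a nonempty set $I$ of columns, let $H_I$ be the pattern with colors $\psi|_I$ whose solutions are the restrictions to $I$ of the solutions of $A\bm x=\bm0$. Its counting operator is $\Lambda_A$ with the arguments outside $I$ set to $1$, so it has complexity 1. Let $\cK$ be the set of all $H_I$ with $H\in\cH$. By Theorem~\ref{thm:main}, we may fix $\delta_0\in(0,1]$ with $\delta_0\le\delta(1,\cK')$ for every $\cK'\subseteq\cK$. Put $\alpha=\epsilon/r$ and take $C\ge2kr^k/\delta_0$, so that $k\beta\le\delta_0\alpha^k/2$. After adjusting $C$, it is enough to change at most $3\epsilon\abs V$ colors.

Apply Lemma~\ref{lem:model}. On each coset $u\ne0$, replace every color that has density less than $\alpha$ on $T(u)$ by a most common color on $T(u)$. This affects at most an $(\epsilon+\norm{\rho(T(u))-\rho(u)}_1)$-fraction of $u$. By (3) and Cauchy--Schwarz, at most $2\epsilon\abs V$ points change in total.

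Let $\cK'$ consist of the patterns in $\cK$ with density at most $\delta_0$ in $\phi|_X$. Composing $\phi|_X$ with a linear surjection $Y\to X$ preserves all densities, so Theorem~\ref{thm:main} provides a $\cK'$-free coloring of $Y\setminus\{0\}$. Use this coloring there, at a cost of at most $\epsilon\abs V$ further changes.

Suppose that the result contains an instance $\bm x$ of $H=(A,\psi)\in\cH$. Put $u_i=x_i+Y$ and $I=\{i:u_i=0\}$. Let $a_i$ be the image of $T(u_i)$ under a fixed linear section $V/X\to V$, so that $A\bm a=\bm0$ and $a_i=0$ for $i\in I$. Define $g_i(y)=f_{\psi(i)}(a_i+y)$ on $X$. For $i\notin I$, the function $g_i$ has mean at least $\alpha$, and $T(u_i)$ is $\eta$-regular. If $I\neq\emptyset$, then $(x_i)_{i\in I}$ is an $H_I$-instance in $Y\setminus\{0\}$, so $H_I$ has density greater than $\delta_0$ in $\phi|_X$. Replacing the $g_i$ with $i\notin I$ by their means, one at a time, gives
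\[
\Lambda_A\bigl((g_i)_i\bigr)\ge\alpha^k\delta_0-k\beta\ge\alpha^k\delta_0/2.
\]
Hence the $H$-density in $\phi$ is at least $q^{-kM}\alpha^k\delta_0/2$. This exceeds the stated $\delta$ when $C$ is large enough.
\end{proof}

\end{document}
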